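# Exclusive B-meson Rare Decays and Bounds on the Breaking of Form Factor Relations at Finite Heavy Quark Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four relations between the penguin and semileptonic form factors of $B\to K^{(*)}$ hold for all $q^2$ if the $b$ quark is treated as static. We bound their violation in QCD at finite $b$-quark mass. The violations are matrix elements of currents whose inclusive spectral functions vanish at leading power, and we calculate the first nonvanishing perturbative and nonperturbative terms of these functions. Positivity then gives a pointwise bound when the recoil momentum is large compared with $\Lambda_{\rm QCD}$, and a mean-square bound over the entire physical region. Besides masses, the only hadronic inputs are $\mu_\pi^2-\mu_G^2$ and $\rho_D^3+\rho_{LS}^3$, which are determined in inclusive decays. The bounds cover power corrections and hard spectator scattering together, and they hold for any strange final state. Numerically they are about fifteen times stronger than the bounds obtained by treating each current separately.

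## I. INTRODUCTION

The decays $B\to K^*\gamma$ and $B\to K^{(*)}l\bar l$ test the Standard Model at loop level. Their amplitudes contain form factors of both vector and tensor currents, and many observables depend mainly on the ratios of the two kinds. Relations between them are therefore useful to the extent that their accuracy is known.

Isgur and Wise [1] found four such relations near zero recoil, and Burdman and Donoghue [2] proposed that they extend to large recoil. Zhong, Wu and Wang [3] obtained them for all $q^2$ from light-cone sum rules at leading order in $1/m_b$, without radiative corrections.

The structure of the corrections is now well understood. At small recoil, Grinstein and Pirjol [4] included hard gluons and expressed the $1/m_b$ terms through four new form factors. At large recoil the relations follow from those of the large energy effective theory (LEET) [5]. There they are broken already at leading power, by vertex corrections and by hard spectator scattering [6,7]. The vertex corrections have been calculated at two loops [8].

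The size of the power corrections is less well controlled. It is estimated from light-cone sum rules [9], or assigned by dimensional arguments [10], or obtained channel by channel on the lattice [11]. Dispersive bounds [12] are model independent, but they constrain the vector and tensor form factors separately and do not force their difference to be small.

In this paper we bound the difference itself. Two earlier ideas are used.

- Exclusive amplitudes can be bounded by inclusive sum rules [13]. Boyd and Rothstein [14] applied this to semileptonic heavy-to-light form factors, and noted that symmetry-violating combinations could also be considered.
- The quantity $\mu_\pi^2-\mu_G^2$ measures the lower components of the $b$ field in the $B$ meson, and it is small. Uraltsev [15] built his "BPS" expansion for $B\to D$ on this observation.

To our knowledge, the sum rules and bounds for the tensor–vector relations given below are new.

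In Sec. II we write the violation of each relation as the matrix element of one current. In Sec. III we derive the sum rules and the main results, Eqs. (3.14) and (3.16). Numerical values are given in Sec. IV, the connection with large-recoil relations is discussed in Sec. V, and Sec. VI is a summary.

## II. GENERAL DESCRIPTION OF THE MATRIX ELEMENTS

We work in the rest frame of a nonstrange $B$ meson, with $p_B=Mv$. The light meson has mass $m$ and momentum $P=(E,0,0,p)$, and $q=p_B-P$. With $\epsilon_{0123}=1$, the form factors are defined by

$$\langle K|\bar s\gamma^\mu b|B\rangle=f_+(p_B+P)^\mu+f_-q^\mu, \tag{2.1}$$

$$\langle K|\bar s\sigma^{\mu\nu}q_\nu b|B\rangle=\frac{if_T}{M+m}\left[q^2(p_B+P)^\mu-(M^2-m^2)q^\mu\right], \tag{2.2}$$

$$\begin{aligned}\langle K^*|\bar s\gamma^\mu(1-\gamma_5)b|B\rangle={}&-i(M+m)A_1\epsilon^{*\mu}+\frac{i\,\epsilon^*\!\cdot p_B}{M+m}\left[A_2(p_B+P)^\mu+A_3q^\mu\right]\\&+\frac{2V}{M+m}\epsilon^{\mu\alpha\beta\gamma}\epsilon^*_\alpha p_{B\beta}P_\gamma,\end{aligned} \tag{2.3}$$

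$$\begin{aligned}\langle K^*|\bar s\sigma^{\mu\nu}q_\nu(1+\gamma_5)b|B\rangle={}&2iT_1\epsilon^{\mu\alpha\beta\gamma}\epsilon^*_\alpha p_{B\beta}P_\gamma\\&+T_2\left[(M^2-m^2)\epsilon^{*\mu}-(\epsilon^*\!\cdot p_B)(p_B+P)^\mu\right]\\&+T_3(\epsilon^*\!\cdot p_B)\left[q^\mu-\frac{q^2(p_B+P)^\mu}{M^2-m^2}\right].\end{aligned} \tag{2.4}$$

We also use $f_0=f_++q^2f_-/(M^2-m^2)$.

Consider the two currents

$$J^\mu=\bar s\gamma^\mu(1-\gamma_5)b,\qquad J'^\mu=\bar s\gamma^\mu(1-\gamma_5)\not{v}\,b . \tag{2.5}$$

The spatial components of $J'$ are tensor currents and its time component is a scalar current. Both are renormalized in the $\overline{\rm MS}$ scheme at the scale $\mu$. We label components by

$$J_0\equiv J^0,\qquad J_3\equiv J^3,\qquad J_\pm\equiv(J^1\pm iJ^2)/\sqrt2 .$$

In terms of two-component chiral fields,

$$J_i=2s_L^\dagger\Gamma_ib_L,\qquad J_i'=2s_L^\dagger\Gamma_ib_R, \tag{2.6}$$

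with $\Gamma_0=1$, $\Gamma_3=-\sigma_3$ and $\Gamma_\pm=-(\sigma_1\pm i\sigma_2)/\sqrt2$.

The matrix elements of $J'$ follow from those of $-i\bar s\sigma^{\mu\nu}q_\nu(1+\gamma_5)b$. The $\pm$ components of this operator are $(M-E\mp p)J'_\pm$, and its contraction with the vector $(p,0,0,E-M)$ is $q^2J_3'$. For the kaon we obtain

$$\langle J_3\rangle=p(f_+-f_-),\qquad \langle J_3'\rangle=\frac{2Mp}{M+m}f_T, \tag{2.7}$$

$$\langle J_0\rangle=(M+E)f_++(M-E)f_-,\qquad \langle J_0'\rangle=\frac{M^2-m^2}{\bar m_b-\bar m_s}f_0 . \tag{2.8}$$

The last equality is the vector Ward identity, with $\overline{\rm MS}$ masses. For the $K^*$, up to a phase common to $J_i$ and $J_i'$,

$$\langle J_\pm\rangle=(M+m)A_1\mp\frac{2Mp}{M+m}V,\qquad \langle J'_\pm\rangle=\frac{(M^2-m^2)T_2\mp2MpT_1}{M-E\mp p}, \tag{2.9}$$

$$\begin{aligned}\langle J_3\rangle&=\frac{(M+m)E}{m}A_1-\frac{Mp^2(A_2-A_3)}{m(M+m)},\\ \langle J_3'\rangle&=\frac{ME+m^2}{m}T_2-\frac{2M^2p^2}{m(M^2-m^2)}T_3 .\end{aligned} \tag{2.10}$$

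A static quark satisfies $\not{v}b=b$, so that $J'=J$. Equating the two amplitudes in (2.7), (2.9) and (2.10) gives the four relations (3.13)–(3.16) of Ref. [3].

We now remove the calculable vertex correction. Let $m_b$ be the pole mass and $x=2p/m_b$. Define $\kappa_i(x)$, to all orders in $\alpha_s$, as the ratio of the on-shell $b\to s$ amplitudes of $J'_i$ and $J_i$. Here the $b$ quark is at rest and the massless $s$ quark has momentum $\vec p$. Infrared divergences cancel in the ratio. For $i=+$ both amplitudes vanish by angular momentum conservation, and we set $\kappa_+=\kappa_-$.

Write $a=\alpha_sC_F/4\pi$, $\ell=\ln(m_b^2/\mu^2)$ and $L=-x\ln x/(1-x)$. The one-loop vertex corrections of Ref. [6], in massless kinematics, are

$$\frac{f_0}{xf_+}=1+2a(1-L),\qquad \frac{f_T}{f_+}=1+a(\ell+2L),\qquad \frac{T_1}{V}=1+a(\ell-L).$$

Inserting them in (2.7)–(2.9) with $M=m_b$ and $m=0$ gives

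$$\begin{aligned}\kappa_\pm&=1+a(\ell-L),\\ \kappa_3&=1+a\left[\ell+2L+\frac{x(1-L)}{1-x}\right],\\ \kappa_0&=\frac{m_b}{\bar m_b(\mu)}\left[1-a\,\frac{x(1-L)}{1-x}\right].\end{aligned} \tag{2.11}$$

The quantities to be bounded are

$$\Delta_i(q^2)=\langle K^{(*)}|D_i|B\rangle,\qquad D_i=J_i'-\kappa_iJ_i . \tag{2.12}$$

We also consider the light-like combination $D_n=D_0-D_3$, for which $\Gamma_n=1+\sigma_3$.

No expansion of the hadronic matrix elements has been made. The $\Delta_i$ contain the spectator scattering terms and the power corrections of all orders.

## III. INCLUSIVE SUM RULES FOR THE SYMMETRY BREAKING CURRENTS

### A. The correlator

At fixed $\vec p=-\vec q$, and with $E=M-q^0$ now a variable, consider

$$\Pi_i(E,p)=\frac{-i}{2M}\int d^4y\,e^{-iq\cdot y}\langle B|{\rm T}\{D_i^\dagger(y)D_i(0)\}|B\rangle . \tag{3.1}$$

On the decay cut, which lies at $E>p$, its spectral function is

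$$W_i=-\frac1\pi{\rm Im}\,\Pi_i=\frac1{2M}\sum_X(2\pi)^3\delta^4(P-p_X)\,|\langle X|D_i|B\rangle|^2\ \ge0 . \tag{3.2}$$

The crossed cut comes from states with two $b$ quarks and lies at $E\lesssim0$.

We integrate $W_i$ with the Borel weight $e^{-E/T}$. The integral can be written as a contour integral of $\Pi_i$ that stays at a distance of order $\min(p,T)$ from both cuts. The local operator product expansion (OPE) for inclusive decays [13,14,16] therefore applies when $p$ and $T$ are large compared with the hadronic scale $\Lambda$. States with an extra $b\bar b$ pair are left out, which affects the result only by $O(e^{-m_b/T})$. We set $m_s=0$ in the OPE.

The partonic energy is $\omega=m_b-q^0=E-\bar\Lambda$, where $\bar\Lambda=M-m_b$.

### B. Nonperturbative terms

Introduce the upper and lower components of the $b$ field through

$$b_R+b_L=\sqrt2\,e^{-im_bt}\varphi,\qquad b_R-b_L=\sqrt2\,e^{-im_bt}\chi .$$

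Let $\pi^\mu$ be the residual covariant momentum. The Dirac equation gives

$$(2m_b+\pi_0)\chi=\vec\sigma\cdot\vec\pi\,\varphi . \tag{3.3}$$

At tree level $\kappa_i=1$, and the current $D_i(0)=2\sqrt2\,s_L^\dagger\Gamma_i\chi$ contains only the lower components. Contracting the strange quark fields in the background gluon field gives

$$\Pi_i=8\left\langle\chi^\dagger\Gamma_i^\dagger\,\frac1{\omega+\pi_0+\vec\sigma\cdot(\vec p+\vec\pi)}\,\Gamma_i\chi\right\rangle . \tag{3.4}$$

In this subsection the brackets denote $\langle B|\cdots|B\rangle/2M$.

We expand (3.4) to first order in $\pi$. The $B$ meson has spin zero, so $\langle\chi_\alpha^\dagger\chi_\beta\rangle$ and $\langle\chi_\alpha^\dagger\pi_0\chi_\beta\rangle$ are proportional to $\delta_{\alpha\beta}$. The matrix element $\langle\chi_\alpha^\dagger\vec\pi\chi_\beta\rangle$ vanishes by parity. From (3.3) and the standard definitions of the heavy quark parameters [15,17], up to relative corrections $\Lambda/m_b$,

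$$\begin{aligned}4m_b^2\langle\chi^\dagger\chi\rangle&=\langle\varphi^\dagger(\vec\sigma\cdot\vec\pi)^2\varphi\rangle=\mu_\pi^2-\mu_G^2\equiv\lambda^2,\\ -4m_b^2\langle\chi^\dagger\pi_0\chi\rangle&=-\langle\varphi^\dagger(\vec\sigma\cdot\vec\pi)\pi_0(\vec\sigma\cdot\vec\pi)\varphi\rangle=\rho_D^3+\rho_{LS}^3\equiv\rho^3 .\end{aligned} \tag{3.5}$$

With $Q_\pm=(1\pm\sigma_3)/2$, it follows that

$$\Pi_i=\frac1{m_b^2}\left(\lambda^2-\rho^3\frac{\partial}{\partial\omega}\right){\rm Tr}\left[\Gamma_i^\dagger\left(\frac{Q_-}{\omega-p}+\frac{Q_+}{\omega+p}\right)\Gamma_i\right].$$

The pole at $\omega=-p$ belongs to the crossed cut. The decay cut gives

$$W_i^{\rm np}=\frac{{\rm Tr}[\Gamma_i^\dagger Q_-\Gamma_i]}{m_b^2}\left[\lambda^2\delta(\omega-p)-\rho^3\delta'(\omega-p)\right]. \tag{3.6}$$

### C. Perturbative term

The coefficient of the leading operator $\varphi^\dagger\varphi$ is found by replacing the $B$ meson with an on-shell quark at rest. The one-particle final state does not contribute, by the definition of $\kappa_i$. At order $\alpha_s$ only $b\to sg$ remains, and there we may set $\kappa_i=1$.

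Emission from the $s$ quark vanishes because $(\not{v}-1)u_b=0$. For emission from the $b$ quark, let the gluon have momentum $k$ and polarization $\varepsilon$, with $v\cdot\varepsilon=k\cdot\varepsilon=0$. Then

$$(\not{v}-1)\,\frac{m_b\not{v}-\not{k}+m_b}{-2m_bk^0}\not{\varepsilon}^*u_b=\frac{(\not{v}-1)\not{k}\not{\varepsilon}^*u_b}{2m_bk^0}=\frac{\not{\varepsilon}^*u_b}{m_b}. \tag{3.7}$$

The first step uses $(\not{v}-1)(\not{v}+1)=0$. In the second, the spatial part of $\not{k}$ drops out, because its product with $\not{\varepsilon}^*$ commutes with $\not{v}$. The result is exact in the gluon energy and has no soft or collinear singularity.

Take $u_b=\sqrt{m_b}\,(\xi,\xi)$ in the chiral basis. Up to a phase, the amplitude is

$${\cal A}_i=\frac{2g}{\sqrt{m_b}}\,t^A\,u_L^\dagger\Gamma_i\,(\vec\sigma\cdot\vec\varepsilon^{\,*})\,\xi,\qquad u_Lu_L^\dagger=p_s^0-\vec\sigma\cdot\vec p_s .$$

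Averaging over the initial spin and summing over colors and the two gluon polarizations gives

$$\overline{|{\cal A}_i|^2}=\frac{4g^2C_F}{m_b}\,{\rm Tr}\left[\Gamma_i^\dagger(p_s^0-\vec\sigma\cdot\vec p_s)\Gamma_i\right]. \tag{3.8}$$

The massless two-body phase space satisfies $\int d\Phi_2\,p_s^\mu=(\omega,\vec p\,)^\mu/16\pi$. Hence

$$W_i^{\rm pert}=\frac1{4\pi m_b}\int d\Phi_2\,\overline{|{\cal A}_i|^2}=\frac a{m_b^2}\,{\rm Tr}\left[\Gamma_i^\dagger(\omega-p\sigma_3)\Gamma_i\right]\theta(\omega-p). \tag{3.9}$$

### D. Sum rules and pointwise bounds

The traces in (3.6) and (3.9) are:

| $i$ | $-$ | $+$ | $0,\ 3$ | $n$ |
|---|---|---|---|---|
| ${\rm Tr}[\Gamma_i^\dagger Q_-\Gamma_i]$ | $2$ | $0$ | $1$ | $0$ |
| ${\rm Tr}[\Gamma_i^\dagger(\omega-p\sigma_3)\Gamma_i]$ | $2(\omega+p)$ | $2(\omega-p)$ | $2\omega$ | $4(\omega-p)$ |

Integration with the Borel weight gives the sum rules

$$\frac1{2M}\sum_X(2\pi)^3\delta^3(\vec p-\vec p_X)\,|\langle X|D_i|B\rangle|^2e^{-E_X/T}=\frac{e^{-(p+\bar\Lambda)/T}}{m_b^2}\,(N_i+R_i). \tag{3.10}$$

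With $\lambda_T^2=\lambda^2-\rho^3/T$, the calculated terms are

$$\begin{aligned}N_-&=2\lambda_T^2+2a(2pT+T^2),& N_+&=2aT^2,\\ N_0=N_3&=\lambda_T^2+2a(pT+T^2),& N_n&=4aT^2 .\end{aligned} \tag{3.11}$$

The remainder $R_i$ contains no positive power of $m_b$ at any order in $\alpha_s$. To see this, take $m_b\to\infty$ at fixed $p$ and $T$. Both $J_i$ and $J'_i$ then match onto the same static operator, and $\kappa_i(0)$ is the ratio of their coefficients. The static operator cancels in $D_i$, together with its time-ordered products with the $1/m_b$ Lagrangian, as in Ref. [4]. Since $\kappa_i(x)-\kappa_i(0)$ is of order $\alpha_sx$ up to logarithms, the whole current is $O(1/m_b)$.

There is also no term linear in $\Lambda$, because $\langle\varphi^\dagger\pi^\mu\varphi\rangle$ vanishes in the static limit. Dimensional analysis then gives

$$R_i=O\!\left(\alpha_s^2T^2,\ \alpha_s\Lambda^2,\ \Lambda^4/T^2,\ \Lambda^3/m_b\right). \tag{3.12}$$

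The coefficients depend on $p/T$, which lies between 1 and 3 in our pointwise applications, and they may contain logarithms. The strange quark mass adds relative corrections of order $m_s/T$.

The relative normalization of (3.6) and (3.9) can be checked independently. Restrict (3.8) to gluons with $k^0<\mu_k\ll p,T$ and average over their direction. Their contribution to $N_i$ is

$${\rm Tr}[\Gamma_i^\dagger Q_-\Gamma_i]\;8a\int_0^{\mu_k}k\,dk\left(1-\frac kT\right)={\rm Tr}[\Gamma_i^\dagger Q_-\Gamma_i]\left(4a\mu_k^2-\frac{8a\mu_k^3}{3T}\right). \tag{3.13}$$

The known one-loop soft gluon parts of $\mu_\pi^2$ and $\rho_D^3$ are $4a\mu_k^2$ and $\frac83a\mu_k^3$ [17]. Thus (3.13) is exactly the soft gluon part of the $\lambda_T^2$ term, as the OPE requires.

Every state contributes a nonnegative amount to (3.10), and a single meson contributes $|\Delta_i|^2e^{-E/T}/4ME$.

For $i=0,3,n$ a further factor of two can be gained. Let $D_i^R$ be the current obtained from $D_i$ by $\gamma_5\to-\gamma_5$. Only $(D_i+D_i^R)/2$ contributes to the $K$ amplitude, and only $(D_i-D_i^R)/2$ to the $K^*$ amplitude. Reflection in a plane containing $\vec p$ shows that $D_i$ and $D_i^R$ have equal spectral functions. Their interference requires a chirality flip of the $s$ quark and belongs to the remainder. Each half-sum therefore obeys (3.10) with $N_i/2$ in place of $N_i$.

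We arrive at the first main result. For $p,T\gg\Lambda$,

$$\boxed{\;|\Delta_i(q^2)|\le\frac{2\sqrt{ME}}{m_b}\;e^{(E-p-\bar\Lambda)/2T}\,\sqrt{\eta_i\,(N_i+R_i)}\;} \tag{3.14}$$

where $\eta_\pm=1$ and $\eta_0=\eta_3=\eta_n=\frac12$.

Nothing about the structure of the final meson entered (3.10). It bounds in the same way the amplitudes for $K_1$, $K_2^*$ or a nonresonant $K\pi$ pair, and it bounds the sum of their squares. For the same reason it does not rely on the $K^*$ being narrow.

### E. A bound for the whole momentum transfer region

Near zero recoil the two cuts of $\Pi_i$ approach each other, and (3.14) does not apply. This region can be included by integrating over $\vec p$.

For the three spatial currents, replace $\kappa_i(x)$ by the common constant $\kappa(0)=1+a\ell+O(\alpha_s^2)$. At $\mu=m_b$ the $\Delta_i$ are then the violations of the four relations of Ref. [3] as they stand, apart from the two-loop term in $\kappa(0)$. The replacement changes the sum rule only by terms of the form (3.12).

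The currents now form a local vector operator $\vec D$. With Euclidean time $\tau=1/T$,

$$\int\frac{d^3p}{(2\pi)^3}\int dE\,e^{-E/T}\,(W_++W_-+W_3)=\frac{e^{-M\tau}}{2M}\langle B|\vec D^\dagger(\tau,\vec0\,)\cdot\vec D(0)|B\rangle . \tag{3.15}$$

The two operators on the right are at a short Euclidean distance. Their OPE requires only $T\gg\Lambda$, whatever the momenta of the intermediate states.

Its coefficients are the momentum integrals of those already found, and these integrals converge at $p=0$. We need

$$N_++N_-+N_3=3\lambda_T^2+6a(pT+T^2),\qquad \int\frac{d^3p}{(2\pi)^3}\,e^{-p/T}\,\{1,\ p\}=\frac{T^3}{\pi^2}\{1,\ 3T\}.$$

The right side of (3.15) is therefore

$$\frac{3T^3e^{-\bar\Lambda/T}}{\pi^2m_b^2}\left(\lambda_T^2+8aT^2+R\right),$$

with $R$ of the order given in (3.12). On the left side, one meson contributes $\int dE\,p\,e^{-E/T}\sum_i|\Delta_i|^2/8\pi^2M$. Keeping only the $K$ and the $K^*$ gives the second main result,

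$$\boxed{\;\sum_{K,K^*}\int_m^{E_{\max}}\!dE\;p\,e^{-E/T}\sum_{i=\pm,3}|\Delta_i|^2\le\frac{24MT^3}{m_b^2}\,e^{-\bar\Lambda/T}\left(\lambda_T^2+8aT^2+R\right)\;} \tag{3.16}$$

Here $E_{\max}=(M^2+m^2)/2M$, and $\Delta_\pm=0$ for the kaon. The integrals cover the full range $0\le q^2\le(M-m)^2$, so one inequality controls all four relations over the whole physical region.

## IV. NUMERICAL ANALYSIS

The global fit to inclusive semileptonic decays in Ref. [18] gives, in the kinetic scheme at $\mu_k=1$ GeV,

$$\begin{aligned}&m_b^{\rm kin}=4.573(12)\ {\rm GeV},\quad \mu_\pi^2=0.454(43)\ {\rm GeV}^2,\quad \mu_G^2=0.288(49)\ {\rm GeV}^2,\\ &\rho_D^3=0.176(19)\ {\rm GeV}^3,\quad \rho_{LS}^3=-0.113(90)\ {\rm GeV}^3 .\end{aligned} \tag{4.1}$$

We take $T=1$ GeV and $\alpha_s=0.3$ in $N_i$, so that $a=0.032$.

Equation (3.9) includes soft gluons. Their contributions (3.13) must therefore be subtracted from the kinetic scheme values of $\mu_\pi^2$ and $\rho_D^3$. With the correlations of Ref. [18], this gives

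$$\lambda_T^2=(0.06\pm0.10)\ {\rm GeV}^2 .$$

Since we want upper bounds, we use $\lambda_T^2=0.17\ {\rm GeV}^2$, just above this range. The corresponding one-loop conversion of the mass gives $m_b\simeq4.75$ GeV and $\bar\Lambda\simeq0.53$ GeV. The meson masses are $M=5.28$ GeV, $m_K=0.49$ GeV and $m_{K^*}=0.89$ GeV.

Table 1 follows by direct substitution in (3.14), with $R_i$ omitted.

**Table 1.** Upper bounds on the symmetry breaking amplitudes, in GeV.

| $q^2$ (GeV$^2$) | 0 | 6 | 12 |
|---|---|---|---|
| $K$: $\Delta_3$, $\Delta_0$ | 0.55 | 0.47 | 0.39 |
| $K$: $\Delta_n$ | 0.31 | 0.28 | 0.24 |
| $K^*$: $\Delta_3$ | 0.59 | 0.51 | 0.43 |
| $K^*$: $\Delta_+$ | 0.33 | 0.30 | 0.27 |
| $K^*$: $\Delta_-$ | 1.13 | 0.97 | 0.81 |
| $K^*$: $\Delta_-$, from separate sum rules | 17.7 | 16.1 | 14.4 |

The last row shows what is obtained by bounding each current separately and using the triangle inequality. For $J_i$ or $J_i'$ alone, the leading term of the sum rule is $N_i=m_b^2\,{\rm Tr}[\Gamma_i^\dagger Q_-\Gamma_i]$. For $i=-,3$ the new bounds are stronger by a factor of 15 to 18. At fixed $p$ and $T$ this factor grows linearly with $m_b$.

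In terms of form factors, the bounds at $q^2=0$ read

$$\left|f_T-\kappa_3\frac{M+m}{2M}(f_+-f_-)\right|\le0.12, \tag{4.2}$$

$$\left|T_1-\kappa_-\frac{(M+m)A_1+(M-m)V}{2M}\right|\le0.11 . \tag{4.3}$$

The second concerns the form factor of $B\to K^*\gamma$. These limits are about 25% to 40% of the form factors, depending on which determination [3,9,11] is used for comparison.

The dependence on the Borel parameter is mild. When $T$ varies from 0.7 to 1.5 GeV, with $\lambda_T^2$ kept at the upper end of its range, the bound on $\Delta_-(0)$ varies from 1.0 to 1.3 GeV.

In (3.16) the typical partonic momentum is $3T$, and we take $T=0.7$ GeV with $\lambda_T^2=0.20\ {\rm GeV}^2$. The right side is then $0.29\ {\rm GeV}^4$. For the $K^*$, the weight integrates to $\int dE\,p\,e^{-E/T}=0.19\ {\rm GeV}^2$. The weighted average over the whole physical region therefore satisfies

$$\left\langle|\Delta_-|^2+|\Delta_+|^2+|\Delta_3|^2\right\rangle^{1/2}\lesssim1.2\ {\rm GeV}. \tag{4.4}$$

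All these numbers come from a truncated OPE, and the remainder (3.12) has not been calculated. It matters most for $i=+,n$, where the leading term is small. A remainder as large as the leading term would weaken a bound by a factor $\sqrt2$.

## V. ON THE RELATIONS AT LARGE RECOIL

The functions $N_-$, $N_0$ and $N_3$ contain a term proportional to $\alpha_spT$. It comes from an energetic gluon emitted by the $b$ quark at a small angle to the $s$ quark. Absorption of such a gluon by the spectator produces the hard scattering terms of Refs. [6,7], which break the static relations at leading power.

Both this term and $\lambda_T^2$ are absent from $N_n$ and $N_+$. The sum rules thus single out two relations as more accurate than the others. They are the ones known to be free of hard scattering at lowest order, which is a further check of (3.11).

The first is $\Delta_n\simeq0$ for the kaon. Setting $m=0$, $\bar m_b-\bar m_s=M$ and $\kappa_i=1$ in (2.7) and (2.8) gives

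$$\Delta_n=-2E\,(f_T+f_-). \tag{5.1}$$

The relation $f_T=-f_-$ is the one that Hill [7] showed to hold at both small and large recoil, at leading power and with tree-level hard matching. Equations (2.7), (2.8) and (3.14) give a version of it at finite masses, together with a bound on its error. At $q^2=0$ it fixes $f_T$ in terms of $f_\pm$ to within 0.07.

The second is $\Delta_+\simeq0$. At leading power in the large energy limit both positive helicity amplitudes vanish [5,19], so the leading-power theory says nothing about how they are related. Their size matters in searches for right-handed currents [10].

Using $M-E-p=q^2/(M-E+p)$ in (2.9), the bound (3.14) gives, for $0\le q^2\le12\ {\rm GeV}^2$ and with the inputs of Sec. IV,

$$\begin{aligned}&\left|\,T_2-\frac{2Mp}{M^2-m^2}T_1-\kappa_+\frac{M-E-p}{M^2-m^2}\left[(M+m)A_1-\frac{2Mp}{M+m}V\right]\right|\\&\qquad\le2.4\times10^{-3}\,\frac{q^2}{{\rm GeV}^2}.\end{aligned} \tag{5.2}$$

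Thus the power correction to the LEET relation between $T_1$ and $T_2$ is tied to the power correction to the relation between $V$ and $A_1$. For $q^2\le6\ {\rm GeV}^2$, the freedom left in $T_2$ is below 0.015, or about 5% of its value.

## VI. SUMMARY

We have extended the four static relations between penguin and semileptonic form factors to inequalities valid at finite $b$-quark mass. The violation of each relation is one term in a positive inclusive sum. At first nonvanishing order this sum is fixed by $\mu_\pi^2-\mu_G^2$, by $\rho_D^3+\rho_{LS}^3$, and by a one-gluon term obtained in closed form.

Equation (3.14) bounds each violation pointwise away from zero recoil. Equation (3.16) bounds all four in the mean over the whole physical region. Neither uses distribution amplitudes, a continuum threshold, or factorization of the exclusive amplitudes.

The results have the same theoretical status as other OPE predictions for inclusive $B$ decays. They give no pointwise bound at zero recoil. For $B\to K$, direct lattice calculations [11] are more precise than (4.2), and light-cone sum rule estimates [9] quote smaller errors than (4.3). What the inequalities add is a limit independent of those methods, which holds for all strange final states at once, including resonances and multi-hadron states.

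## REFERENCES

[1] N. Isgur and M. B. Wise, Phys. Rev. D **42**, 2388 (1990).

[2] G. Burdman and J. F. Donoghue, Phys. Lett. B **270**, 55 (1991).

[3] M. Zhong, Y. L. Wu and W. Y. Wang, hep-ph/0206013.

[4] B. Grinstein and D. Pirjol, Phys. Lett. B **533**, 8 (2002) (hep-ph/0201298); Phys. Rev. D **70**, 114005 (2004).

[5] J. Charles, A. Le Yaouanc, L. Oliver, O. Pène and J. C. Raynal, Phys. Rev. D **60**, 014001 (1999).

[6] M. Beneke and Th. Feldmann, Nucl. Phys. B **592**, 3 (2001) (hep-ph/0008255).

[7] R. J. Hill, Phys. Rev. D **73**, 014012 (2006) (hep-ph/0505129); R. J. Hill, T. Becher, S. J. Lee and M. Neubert, JHEP 07 (2004) 081.

[8] G. Bell, M. Beneke, T. Huber and X. Q. Li, Nucl. Phys. B **843**, 143 (2011).

[9] A. Bharucha, D. M. Straub and R. Zwicky, JHEP 08 (2016) 098.

[10] S. Jäger and J. Martin Camalich, JHEP 05 (2013) 043; S. Descotes-Genon, L. Hofer, J. Matias and J. Virto, JHEP 12 (2014) 125.

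[11] W. G. Parrott, C. Bouchard and C. T. H. Davies, Phys. Rev. D **107**, 014510 (2023).

[12] N. Gubernari, M. Reboud, D. van Dyk and J. Virto, JHEP 12 (2023) 153 (arXiv:2305.06301); N. Gubernari, arXiv:2605.26213.

[13] I. I. Bigi, M. Shifman, N. G. Uraltsev and A. Vainshtein, Phys. Rev. D **52**, 196 (1995).

[14] C. G. Boyd and I. Z. Rothstein, hep-ph/9607418; hep-ph/9711268.

[15] N. Uraltsev, Phys. Lett. B **585**, 253 (2004) (hep-ph/0312001).

[16] J. Chay, H. Georgi and B. Grinstein, Phys. Lett. B **247**, 399 (1990); A. V. Manohar and M. B. Wise, Phys. Rev. D **49**, 1310 (1994).

[17] D. Benson, I. I. Bigi, T. Mannel and N. Uraltsev, Nucl. Phys. B **665**, 367 (2003).

[18] G. Finauri and P. Gambino, JHEP 02 (2024) 206 (arXiv:2310.20324).

[19] G. Burdman and G. Hiller, Phys. Rev. D **63**, 113008 (2001).
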